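\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\gap}{\mathsf g}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf The Critical Curve for Polymers in Poissonian Medium\\ in High Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Brownian directed polymer in dimension $1+d$, in a Poisson medium of intensity $\nu$ at inverse temperature $\beta$. The length of the polymer tends to infinity first, and then $d$ does. We obtain: (i) the exact asymptotics $\nu_c\sim\kappa_1(\beta)d^2$ of the critical curve, with $\kappa_1$ explicit; (ii) the growth rate of every moment of order $m\in(1,2]$, hard obstacles included, and hence the critical moment in the whole region between the $L^2$ curve and the critical curve; (iii) the order of the transition on the scale $d^2$, which is two, and path localization uniform in $d$ beyond the curve.
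\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^d$, with law $P$. Let $\eta$ be a Poisson point process on $\R_+\times\R^d$ with intensity $\nu\,ds\,dx$, and let $Q$ be its law. Write $U(x)$ for the ball of volume one centered at $x$, and $V_t=\{(s,x):s\le t,\ x\in U(B_s)\}$ for the tube around the path. The Brownian directed polymer of Comets and Yoshida \cite{CY05} is the probability measure
\[
d\mu_t\ \propto\ \exp\{\beta\eta(V_t)\}\,dP .
\]
The Poisson points are rewards if $\beta>0$, soft obstacles if $\beta<0$, and hard obstacles if $\beta=-\infty$. See \cite{CC18} for a survey.

For $d\ge3$, a critical curve divides the $(\beta,\nu)$ plane. Below it the quenched and annealed free energies agree. Above it they differ, and the polymer localizes. Comets and Yoshida \cite{CY13} proved that this curve is locally Lipschitz and found the order of magnitude of its asymptotes. Their estimates compare one point of the curve with another. They do not say where the curve is, and the order of the transition is left open there.

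Locating the critical point is a basic problem for directed polymers in general. It is solved on trees \cite{KP76,DS88}. In finite dimension the second moment method gives a bound, which for lattice polymers is known not to be sharp; see \cite{Bi04,BS10,BT10}. Junk and Lacoin \cite{JL24} showed that the two usual definitions of the lattice critical point agree. At fixed $d$ the lattice transition is of infinite order \cite{La25,NC26}. These results do not give the value of the critical point.

The work closest to ours is that of Ben Arous and Kivimae \cite{BK26}, which confirms predictions of M\'ezard and Parisi \cite{MP91}. They treat a periodic, confined polymer in a Gaussian medium, and let $d\to\infty$ before the length. They obtain a Parisi formula, and a criterion in one variable for the high temperature phase. Our threshold is the Poisson counterpart of that criterion, but two difficulties are new. First, Poisson points couple any number of replicas, as the patterns of a perceptron do, and the convexity behind the Gaussian interpolation is not available. Second, the critical curve is defined by the \emph{exact} equality of two free energies at infinite length and fixed $d$. A formula with an error $o(d^2)$ cannot detect it.

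\medskip

The purpose of this paper is to determine the critical curve to leading order as $d\to\infty$. We find an explicit family of curves $\nu=\kappa_m(\beta)d^2$, $1\le m\le2$. The curve of index $m>1$ bounds the region where the normalized partition function is bounded in $L^m$. The curve of index $1$ is the critical curve, and it lies above the $L^2$ curve by a factor larger than one. We are not aware of an earlier asymptotically exact determination of this curve. The results are asymptotic: we do not locate the curve at fixed $d$, and above it we determine the gap between the free energies only up to constants.

Several ingredients come from elsewhere. We compute moments on a bounded time interval by the Hamilton--Jacobi method of Mourrat \cite{Mo21,DM24}, in which overlaps concentrate at contact points with a test function. Replica symmetry for moments of order at least one is familiar from spin glasses \cite{Ta07}, and formulas of the same nature hold for generalized linear models \cite{BKMMZ}. Integrals like our function $\Psi_m$ occur in the replica theory of hard spheres \cite{PZ10}. To reach infinite length we use size-biasing \cite{Bi04} and a fractional moment expansion in the style of \cite{DGLT}. The link between the two steps is a barrier which yields a power-law decay in time, on top of the exponential rate.

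\medskip

Section 2 fixes notation and recalls known facts, and section 3 states the results. Section 4 deals with the geometry of balls in high dimension. Moments are computed on bounded time intervals in section 5, and for infinite length in section 6. Section 7 treats the localized phase and concludes the proofs.

\section{The model}

\subsection{Preliminaries}

Let $r_d$ be the radius of $U(0)$, so that $r_d^2\sim d/(2\pi e)$. Set
\[
\lambda=e^\beta-1,\qquad \chi_{s,x}=\mathbf 1_{\{B_s\in U(x)\}},\qquad
\zeta_t(B)=e^{\beta\eta(V_t)-\nu\lambda t},\qquad W_t=P[\zeta_t].
\]
For $\beta=-\infty$ we read $\lambda=-1$ and $\zeta_t=e^{\nu t}\mathbf 1_{\{\eta(V_t)=0\}}$. The process $W_t$ is a martingale of mean one, and
\begin{equation}\label{zmom}
Q[\zeta_t^k]=\exp\big\{\nu t\big((1+\lambda)^k-1-k\lambda\big)\big\}.
\end{equation}
Lowering $\nu$ replaces $W_t$ by a conditional expectation. So for $m\ge1$ the moment $Q[W_t^m]$ is non-decreasing in $\nu$. By Jensen's inequality it is submultiplicative in $t$, and we may define
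\[
\Lambda_m=\lim_{t\to\infty}t^{-1}\ln Q[W_t^m].
\]

We write $\tQ$ for the \emph{size-biased law} of a pair $(\gamma,\eta)$. Here $\gamma$ is a path with law $P$. Given $\gamma$, the process $\eta$ is Poisson with intensity $\nu(1+\lambda\chi_{s,x}(\gamma))$. For $F\ge0$ depending on the medium up to time $t$,
\begin{equation}\label{sb}
\tQ[F(\gamma,\eta)]=PQ[\zeta_t(B)F(B,\eta)].
\end{equation}
The medium seen from $\gamma$, that is, the image of $\eta$ under $(s,x)\mapsto(s,x-\gamma_s)$, is independent of $\gamma$.

The overlap of two paths is $R_t=t^{-1}|V_t(B)\cap V_t(B')|$.

\subsection{Former results}

We use the following facts from \cite{CY05,CY13}.

\begin{theorem}\label{former}
Let $\beta\in\R$ and $\gap_t=-t^{-1}Q[\ln W_t]$.
\begin{description}
\item[(a)] As $t\to\infty$, both $\gap_t$ and (almost surely) $-t^{-1}\ln W_t$ converge to a constant $\gap=\gap(\beta,\nu)\ge0$.
\item[(b)] The function $\nu\lambda-\gap_t$ is convex in $\beta$. The gap $\gap$ is continuous. It is non-decreasing in $\nu$, and in $|\beta|$ on each half-line.
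\item[(c)] With $u=\mu_t(\chi_{s,x})$ and integrals over $[0,t]\times\R^d$,
\[
t\,\partial_\beta\gap_t=\nu e^\beta\lambda\iint Q\Big[\frac{u^2}{1+\lambda u}\Big],\qquad
t\,\partial_\nu\gap_t=\iint Q\big[\lambda u-\ln(1+\lambda u)\big],
\]
and $t\,Q\mu_t^{\otimes2}(R_t)=\iint Q[u^2]$.
\end{description}
\end{theorem}

The critical curve is the graph of $\nu_c(\beta,d)=\sup\{\nu:\gap(\beta,\nu)=0\}$. For given $\nu$, the gap vanishes on an interval with endpoints $\beta_c^-\le0\le\beta_c^+$. The number
\[
\nu_c(d)=\inf_{\beta<0}\nu_c(\beta,d)
\]
is the density below which obstacles do not open a gap, however strong they are. By (a),
\begin{equation}\label{Lm}
\sup_tQ[W_t^m]<\infty\ \mbox{ for some }m>1\quad\Longrightarrow\quad\gap=0,
\end{equation}
since $\lim_tW_t$ then has mean one.

\section{Main results}

\subsection{Critical curve}

Let $\Phi$ be the standard normal distribution function. For $\beta\in[-\infty,\infty)\setminus\{0\}$, $m\in(1,2]$ and $u\in[0,1]$, put
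\[
\psi_m(u)=\frac{(1+\lambda u)^m-1-m\lambda u}{m-1},\qquad
\psi_1(u)=(1+\lambda u)\ln(1+\lambda u)-\lambda u .
\]
For $m\in[1,2]$ and $\Delta>0$, define
\begin{equation}\label{Psi}
\Psi_m(\Delta)=\int_\R e^h\,\psi_m\Big(\Phi\Big(-\frac h{\sqrt\Delta}-\frac{\sqrt\Delta}2\Big)\Big)dh,\qquad
\kappa_m(\beta)=\frac{\pi e}{4\max_{\Delta>0}\Delta\Psi_m(\Delta)} .
\end{equation}
By section \ref{secPsi}, $\kappa_m(\beta)$ is positive, finite and continuous. It is strictly decreasing in $m$, and in $|\beta|$ on each half-line. It tends to $\infty$ as $\beta\to0$ and to $0$ as $\beta\to+\infty$.

\begin{theorem}\label{curve}
For every real $\beta\ne0$,
\[
\lim_{d\to\infty}\frac{\nu_c(\beta,d)}{d^2}=\kappa_1(\beta).\qquad\mbox{Moreover,}\qquad
\lim_{d\to\infty}\frac{\nu_c(d)}{d^2}=\kappa_1(-\infty).
\]
\end{theorem}

The explicit lower bound on $\nu_c(d)$ given in \cite{CY13} is of order $d$. In the rest of this section, $\nu$ depends on $d$ in such a way that
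\begin{equation}\label{regime}
\nu/d^2\longrightarrow\rho\in(0,\infty).
\end{equation}
Theorem \ref{curve} and monotonicity give the critical temperatures.

\begin{corollary}
$\beta_c^+$ converges to the positive root of $\kappa_1(\beta)=\rho$. If $\rho>\kappa_1(-\infty)$, then $\beta_c^-$ converges to the negative root. If $\rho<\kappa_1(-\infty)$, then $\beta_c^-=-\infty$ for all large $d$.
\end{corollary}

\subsection{Moments}

\begin{theorem}\label{moments}
Let $\beta\in[-\infty,\infty)\setminus\{0\}$ and $m\in(1,2]$. Under (\ref{regime}),
\[
\lim_{d\to\infty}\frac{\Lambda_m}{d^2}=(m-1)\sup_{\Delta>0}\Big\{\rho\,\Psi_m(\Delta)-\frac{\pi e}{4\Delta}\Big\}.
\]
This limit is positive if and only if $\rho>\kappa_m(\beta)$. If $\rho<\kappa_m(\beta)$, then $\sup_tQ[W_t^m]<\infty$ for all large $d$.
\end{theorem}

In particular the $L^2$ curve is asymptotic to $\kappa_2d^2$. The second moment method therefore misses the critical density by the factor $\kappa_1/\kappa_2>1$. This factor tends to $2$ as $\beta\to0$, since $\psi_1/\psi_2\to1/2$ uniformly.

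Let $m^*=\sup\{m\ge1:\sup_tQ[W_t^m]<\infty\}$. For lattice polymers, this exponent governs the fluctuations beyond the $L^2$ region \cite{Ju22}. Theorem \ref{moments} identifies it.

\begin{corollary}
If $\kappa_2(\beta)<\rho<\kappa_1(\beta)$, then $m^*$ converges to the unique $m\in(1,2)$ with $\kappa_m(\beta)=\rho$.
\end{corollary}

\subsection{Order of the transition and path localization}

\begin{theorem}\label{order}
Let $\beta\ne0$ be real, write $\kappa=\kappa_1(\beta)$, and assume (\ref{regime}).
\begin{description}
\item[(a)] There are $c,C\in(0,\infty)$, depending only on $\beta$, such that for $\kappa<\rho\le2\kappa$,
\[
c(\rho-\kappa)^2\le\liminf_{d\to\infty}\frac\gap{d^2}\le\limsup_{d\to\infty}\frac\gap{d^2}\le C(\rho-\kappa)^2 .
\]
\item[(b)] If $\rho<\kappa$, then $\lim_tQ\mu_t^{\otimes2}(R_t)=0$ for all large $d$. If $\rho>\kappa$, then
\[
\liminf_{d\to\infty}\ \liminf_{t\to\infty}\ Q\mu_t^{\otimes2}(R_t)>0 .
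\]
\end{description}
\end{theorem}

By \cite{CY13}, $Q\mu_t^{\otimes2}(R_t)$ is a lower bound for the mean fraction of time that the polymer spends near its favourite path. Beyond the curve, that fraction thus stays bounded away from zero as $d\to\infty$. Part (a) concerns the scale $d^2$, and is compatible with a transition of infinite order at each fixed $d$.

\section{Balls in high dimension}

\subsection{Change of units}

From here to the end of section \ref{secgap}, lengths are measured in units of $r_d/\sqrt d$ and times in units of $r_d^2/d^2$. Then:
\begin{itemize}
\item $B_s$ has covariance $(s/d)I$;
\item $U(x)$ has radius $\sqrt d$, and we write $dz$ or $|\cdot|$ for the Lebesgue measure normalized by $|U(x)|=1$;
\item $\eta$ has intensity $\alpha d\,ds\,dz$, where $\alpha=\nu r_d^2/d^3\to\rho/(2\pi e)$.
\end{itemize}
Rates per unit of time, such as $\gap$ and $\Lambda_m$, must be multiplied by $d^2/r_d^2\sim2\pi e\,d$ to return to the original units. These rates and the moments are monotone in $\nu$, and the claimed bounds are continuous in $\rho$. We may therefore take $\alpha$ independent of $d$. Set
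\[
\Gamma_m(\alpha)=\sup_{\Delta>0}\Big\{\alpha\Psi_m(\Delta)-\frac1{8\Delta}\Big\},\qquad
\alpha_m^*=\frac{\kappa_m}{2\pi e}=\frac1{8\max_\Delta\Delta\Psi_m(\Delta)} .
\]
The function $\Gamma_m$ is finite, convex and non-negative. It vanishes exactly for $\alpha\le\alpha^*_m$.

The lens $U(0)\cap U(x)$ lies in a ball of squared radius $d-|x|^2/4$, so
\begin{equation}\label{lens}
|U(0)\cap U(x)|\le e^{-|x|^2/8}.
\end{equation}

\subsection{The function $\Psi_m$}\label{secPsi}

Let $u_\Delta(h)=\Phi(-h/\sqrt\Delta-\sqrt\Delta/2)$. Let $\mathcal E,g_1,g_2,\dots$ be independent, with $\mathcal E$ standard exponential and the $g_a$ standard normal. The variable $Y=\mathcal E/\sqrt\Delta-\sqrt\Delta-g_1$ has density $\sqrt\Delta\,e^{-\sqrt\Delta y-\Delta/2}\Phi(y)$. The substitution $h=-\sqrt\Delta\,y-\Delta/2$ gives, for integers $k\ge1$,
\begin{equation}\label{rep}
\int e^hu_\Delta^k\,dh=\mathbf E[\Phi(Y)^{k-1}]
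=\mathbf P\big(\mathcal E+\sqrt\Delta(g_a-g_1)\ge\Delta,\ 2\le a\le k\big).
\end{equation}
Likewise $\Psi_m(\Delta)=\mathbf E[\psi_m(\Phi(Y))/\Phi(Y)]$. So $\Psi_m$ extends continuously to $\Delta=0$, with $\Psi_m(0)=\psi_m(1)$.

With $x=1+\lambda u$ we have $\psi_m(u)=x\,\frac{x^{m-1}-1}{m-1}-(x-1)$. For $0<u<1$ this is continuous and strictly increasing in $m\in[1,2]$. It is also a strictly convex function of $\lambda u$, with minimum $0$ at $0$. Using (\ref{rep}) with $k=2$, we get
\begin{equation}\label{Psibd}
0\le\psi_m(u)\le\lambda^2u^2,\qquad
0<\Psi_m(\Delta)\le2\lambda^2\Phi(-\sqrt{\Delta/2})\le\lambda^2e^{-\Delta/4}.
\end{equation}
The properties of $\kappa_m$ listed after (\ref{Psi}) follow.

\begin{lemma}\label{convex}
For $m\in[1,2]$, $\Psi_m$ is convex on $(0,\infty)$, and $\Psi_m'<0$.
\end{lemma}

\pf We have $\partial_\Delta u_\Delta=\frac12e^{-h}(e^hu_\Delta')'$, where primes denote derivatives in $h$. Integration by parts gives
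\[
-\frac{d\Psi_m}{d\Delta}=\frac{m\lambda^2}2\int e^h(1+\lambda u_\Delta)^{m-2}(u_\Delta')^2\,dh>0 .
\]
Next, $u_{\Delta+t}(h)=\mathbf E[u_\Delta(h+\xi)]$ with $\xi=t/2-\sqrt t\,g_1$, and $\mathbf E[e^{-\xi}]=1$. The map $(x,y)\mapsto x^{m-2}y^2$ is convex on $(0,\infty)\times\R$. By Jensen's inequality, the integral is non-increasing in $\Delta$. \qed

\subsection{Equidistant replicas}

Fix $\beta$ and $m$, and drop the index $m$. For a probability measure $\mu$ on $\R^d$, put
\[
\mathcal O(\mu)=\int\psi\big(\mu(U(z))\big)dz\in[0,\lambda^2].
\]
The next lemma says that $\mathcal O(\mu)$ depends on a single number once samples from $\mu$ are nearly equidistant.

\begin{lemma}\label{simplex}
There is a concave non-decreasing function $\omega$, with $\omega(0+)=0$, such that for all $d$, $\mu$ and $\Delta\ge0$,
\[
|\mathcal O(\mu)-\Psi(\Delta)|\le\omega\Big(\frac1d+\mu^{\otimes2}\Big[\big|\,|x-x'|-\sqrt{2\Delta}\,\big|\Big]\Big).
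\]
\end{lemma}

\pf The left side is bounded. So it is enough to show that it tends to $0$ along any sequence for which the argument of $\omega$ tends to $0$ and $\Delta$ converges in $[0,\infty]$. Along such a sequence $d\to\infty$. If $\Delta\to\infty$, both terms vanish by (\ref{lens}) and (\ref{Psibd}).

Suppose the limit, still called $\Delta$, is finite. The function $\psi(u)/u$ is a uniform limit of polynomials, and $\int\mu(U(z))dz=\int e^hu_\Delta\,dh=1$. We may therefore replace $\psi(u)$ by $u^k$. Now
\[
\int\mu(U(z))^kdz=\mu^{\otimes k}\big[\,|U(x^1)\cap\dots\cap U(x^k)|\,\big].
\]
It remains to find the limit of this volume when $|x^a-x^b|^2\to2\Delta$ for all $a\ne b$. Put $y^a=x^a-x^1$, and let $z$ be uniform in $U(0)$. Then $z\in U(y^a)$ if and only if
\[
\tfrac12(d-|z|^2)+z\cdot y^a\ge\tfrac12|y^a|^2 .
\]
For $a,b\ge2$ we have $y^a\cdot y^b\to\Delta(1+\mathbf 1_{a=b})$. Hence $\big(\frac12(d-|z|^2),(z\cdot y^a)_a\big)$ converges in law to $\big(\mathcal E,(\sqrt\Delta(g_a-g_1))_a\big)$. The volume thus tends to the right side of (\ref{rep}). \qed

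\section{Moments on a bounded time interval}

\subsection{General strategy}

Suppose that $m$ replicas stay at mutual squared distance $2\Delta$. Per unit time and per dimension, they gain $(m-1)\alpha\Psi(\Delta)$ from the medium, and pay $(m-1)/(8\Delta)$ to stay together. This explains the formula for $\Gamma$. To prove it, we add a Gaussian field which binds the replicas, and exchange it for the Poisson medium.

Fix $m\in(1,2]$, and write $\delta=m-1$. Fix $\ell\ge1$ and $v>0$. Let $P_*$ be the law of $B$ on $[0,\ell]$ when $B_0\sim N(0,vI/d)$. Divide $[0,\ell]$ into $J$ intervals $I_j$ of length $\e=\ell/J$, with left endpoints $s_j$. We identify $q\in[0,\infty)^J$ with the step function equal to $q_j$ on $I_j$.

Let $w$ be a standard Brownian motion and $\xi$ a standard Gaussian vector, both in $\R^d$, independent of each other and of $\eta$. Write $\E$ for the expectation over $(\eta,w,\xi)$. Define
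\[
H(B)=\sqrt{\frac dm}\Big(\int_0^\ell\sqrt{q_s}\,B_s\cdot dw_s+\frac{\xi\cdot B_\ell}{\sqrt v}\Big)
-\frac d2\Big(\int_0^\ell q_s|B_s|^2ds+\frac{|B_\ell|^2}v\Big),
\]
\[
Z=P_*[\zeta_\ell\,e^H],\qquad G(\alpha,q)=-\frac1{\delta d}\ln\E[Z^m].
\]
Note that $\E[e^{mH(B)}]=1$ for every path. At $q=0$, completing the square in $\xi$ gives
\begin{equation}\label{G0}
e^{-\delta dG(\alpha,0)}=\Big(\frac{md}{2\pi v}\Big)^{d/2}\int Q[Z(y)^m]\,dy,\qquad
Z(y)=P_*\big[\zeta_\ell\,e^{-d|B_\ell-y|^2/2v}\big],
\end{equation}
where $dy$ is the ordinary Lebesgue measure. This quantity does not depend on $J$.

\begin{proposition}\label{window}
Let $\alpha_0>0$.
\begin{description}
\item[(a)] If $\alpha'>\alpha_0$ and $c=(\alpha'-\alpha_0)/(8\alpha')$, then
\[
\liminf_{d\to\infty}G(\alpha_0,0)\ge c\ln(1+\ell/v)-\ell\,\Gamma(\alpha').
\]
\item[(b)] For each $\Delta_0>0$ there is a constant $C$, independent of $\ell$, such that
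\[
\limsup_{d\to\infty}G(\alpha_0,0)\le-\ell\Big(\alpha_0\Psi(\Delta_0)-\frac1{8\Delta_0}\Big)+C .
\]
\end{description}
\end{proposition}

The logarithm in (a) is what will give an exact equality of free energies.

\subsection{Integration by parts}

Let $\langle\cdot\rangle$ denote the expectation for independent samples $B^1,B^2,\dots$ from the Gibbs measure $Z^{-1}\zeta_\ell e^HdP_*$. Let $\mu^s$ be the law of $B_s$ under this measure, and put $\hE[\,\cdot\,]=\E[Z^m\,\cdot\,]/\E[Z^m]$.

We first compare the averaged Gibbs measure with $P_*$. Let $A$ be a set of paths and $Z_A=P_*[\zeta_\ell e^H;A]$. H\"older's inequality gives $\hE\langle\mathbf 1_A\rangle\le\|Z_A\|_m/\|Z\|_m$. Minkowski's inequality and (\ref{zmom}) give $\|Z_A\|_m\le P_*(A)e^{\delta d\alpha\ell\psi(1)/m}$. Therefore
\begin{equation}\label{dens}
\hE\langle\mathbf 1_A\rangle\le e^{Kd}P_*(A)\qquad\mbox{whenever}\quad G(\alpha,q)+\alpha\ell\lambda^2\le K .
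\end{equation}
In particular, all the averages below are finite, locally uniformly in $(\alpha,q)$.

Write $\partial_j$ for $\partial/\partial q_j$, and set
\[
D_j=\frac1\e\int_{I_j}|B^1_s-B^2_s|^2ds,\qquad\Delta_j=\tfrac12\hE\langle D_j\rangle .
\]

\begin{lemma}\label{deriv}
With the variance taken under $\hE\langle\cdot\rangle$,
\[
\partial_\alpha G=-\hE\int_0^\ell\mathcal O(\mu^s)ds,\qquad
\partial_jG=\frac\e2\Delta_j,\qquad
-\partial_j^2G\ge\frac{\delta d\e^2}{32}\Var(D_j).
\]
\end{lemma}

\pf Adding a point at $(s,z)$ multiplies $Z$ by $1+\lambda\mu^s(U(z))$. The normalization of $\zeta_\ell$ contributes $-md\lambda\ell$ to the logarithmic derivative of $\E[Z^m]$, and $\ell=\iint\mu^s(U(z))\,dz\,ds$. This gives the first formula. To justify it, confine the path to a box, so that finitely many points matter. Then integrate in $\alpha$ and remove the box, using (\ref{lens}) and (\ref{Psibd}).

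Write $D^{ab}$ for $D_j$ evaluated at $(B^a,B^b)$. If $\phi$ is a function of $k$ replicas, Gaussian integration by parts gives
\[
\partial_j\E[Z^m\langle\phi\rangle]=-\frac{d\e}{2m}\E\Big[Z^m\Big\langle\phi\Big(\sum_{a<b\le k}D^{ab}+(m-k)\sum_{a\le k}D^{a,k+1}+\tbinom{m-k}2D^{k+1,k+2}\Big)\Big\rangle\Big].
\]
The case $k=0$ is the second formula. The case $k=2$, $\phi=D^{12}$ then gives
\[
-\partial_j^2G=\frac{d\e^2}{8m}\Big\{\hE\big\langle(D^{12})^2+2(m-2)D^{12}D^{13}+\tbinom{m-2}2D^{12}D^{34}\big\rangle-\tbinom m2\big(\hE\langle D^{12}\rangle\big)^2\Big\}.
\]
Write the Hoeffding decomposition under the Gibbs measure as
\[
D^{12}=\bar D+f_1(B^1)+f_1(B^2)+f_2(B^1,B^2).
\]
The expression in braces equals $\hE\langle f_2^2\rangle+2\delta\,\hE\langle f_1^2\rangle+\frac{m\delta}2\Var(\bar D)$. Since $\Var(D_j)=\hE\langle f_2^2\rangle+2\hE\langle f_1^2\rangle+\Var(\bar D)$, it is at least $\frac\delta2\Var(D_j)$. \qed

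Thus $G$ is non-increasing in $\alpha$, with slope at least $-\ell\lambda^2$. It is non-decreasing and concave in each $q_j$. It also solves an approximate Hamilton--Jacobi equation.

\begin{lemma}\label{HJ}
At any point where $G+\alpha\ell\lambda^2\le K$, we have $\Delta_j\le4(v+\ell)(K+1)$ for all $j$, and
\[
\Big|\partial_\alpha G+\e\sum_j\Psi(\Delta_j)\Big|\le\ell\,\omega\Big(\frac1d+6\sqrt{(K+1)\e}+\Big(\frac{32\max_j|\partial_j^2G|}{\delta d\e^2}\Big)^{1/4}\Big).
\]
\end{lemma}

\pf By (\ref{dens}) and Jensen's inequality, $\hE\langle F\rangle\le Kd+\ln P_*[e^F]$ for any path functional $F\ge0$. The choice $F=d|B_s|^2/(4(v+\ell))$ gives the bound on $\Delta_j$.

Next let $\Omega(B)=\sum_j\int_{I_j}|B_s-B_{s_j}|^2ds$ and $F=d\,\Omega/(2\e^2)$. Then $P_*[e^F]=(\cos1)^{-Jd/2}\le e^{Jd}$. Hence $\hE\langle\Omega\rangle\le2\e\ell(K+1)$.

Put $X=B^1-B^2$. For $s\in I_j$,
\[
\big||X_s|-\sqrt{2\Delta_j}\big|\le|X_s-X_{s_j}|+\Big(\frac1\e\int_{I_j}|X_u-X_{s_j}|^2du\Big)^{1/2}+|D_j-2\Delta_j|^{1/2}.
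\]
Average over $s\in[0,\ell]$ and under $\hE\langle\cdot\rangle$. The first two terms contribute at most $2(4\hE\langle\Omega\rangle/\ell)^{1/2}\le6\sqrt{(K+1)\e}$. The third contributes at most $\max_j\Var(D_j)^{1/4}$. Now apply Lemma \ref{simplex} to each $\mu^s$, and use Lemma \ref{deriv} and the concavity of $\omega$. \qed

\subsection{The model without Poisson points}

\begin{lemma}\label{gauss}
$G(0,q)$ is continuous in $q$ and does not depend on $d$. For $\vartheta\in[0,1]$,
\begin{equation}\label{gl}
G(0,q)\ge\frac\vartheta2\int_0^\ell\sqrt{q_s}\,ds+\frac{1-\vartheta^2}4\ln(1+\ell/v).
\end{equation}
For a constant $q_0>0$, we have $G(0,q_0)\le\frac12\sqrt{q_0}\,\ell+C(q_0,v)$.
\end{lemma}

\pf Let $x$ be a standard real Brownian motion with $x_0\sim N(0,v)$. Let $A$ be the covariance operator of $\big((\sqrt{q_s}x_s)_s,\,x_\ell/\sqrt v\big)$ in $L^2[0,\ell]\oplus\R$. At $\alpha=0$, $Z$ is a product over the $d$ coordinates. Each factor equals
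\[
\det(1+A)^{-1/2}\exp\Big\{\frac1{2m}\big(N,A(1+A)^{-1}N\big)\Big\},
\]
with $N$ a white noise. Its $m$-th moment is $\det(1+A)^{-\delta/2}$. Therefore
\[
G(0,q)=-\ln\mathbf E\exp\Big\{-\frac12\int_0^\ell q_sx_s^2\,ds-\frac{x_\ell^2}{2v}\Big\}
=\frac12\int_0^\ell q_s\sigma_s\,ds+\frac12\ln\Big(1+\frac{\sigma_\ell}v\Big),
\]
where $\dot\sigma=1-q\sigma^2$ and $\sigma_0=v$. The last equality holds because the Feynman--Kac density at time $s$ is Gaussian with variance $\sigma_s$, and loses mass at rate $q_s\sigma_s/2$.

For $q\equiv q_0$, $\sigma_s$ tends to $q_0^{-1/2}$ exponentially fast. This gives the upper bound. For the lower bound, write
\[
q\sigma=\frac12\Big(q\sigma+\frac1\sigma\Big)-\frac{\dot\sigma}{2\sigma}
\ \ge\ \vartheta\sqrt q+\frac{1-\vartheta^2}{2\sigma}-\frac{\dot\sigma}{2\sigma}.
\]
Integrate, and use $\sigma_s\le v+s$ and $\frac12\ln(1+y)\ge\frac14\ln y$. \qed

\subsection{Proof of Proposition \ref{window}}

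(a) Put $\bar\alpha=(\alpha_0+\alpha')/2$ and $\vartheta=(\bar\alpha/\alpha')^{1/2}$, so that $(1-\vartheta^2)/4=c$. On $[0,\alpha_0]\times[0,\infty)^J$ we use the barrier
\[
\phi(\alpha,q)=\frac12\Big(\frac{\bar\alpha-\alpha}{\alpha'}\Big)^{1/2}\int_0^\ell\sqrt{q_s}\,ds-\frac\alpha{\alpha'}\,\ell\,\Gamma(\alpha').
\]
Fix $\theta>0$ and let $\mathcal H=G-\phi+\theta\alpha$. By (\ref{gl}) with $1$ in place of $\vartheta$,
\[
\mathcal H\ge\frac{1-\vartheta}2\int_0^\ell\sqrt{q_s}\,ds-\alpha_0\ell\lambda^2,\qquad\mbox{while}\qquad
\mathcal H(0,0)=\frac12\ln(2+\ell/v).
\]
So $\mathcal H$ attains its minimum, at a point $(\alpha,q)$ which depends on $d$. At that point $\int\sqrt q$, and hence $G$, is bounded independently of $d$ and $J$. Lemma \ref{HJ} thus applies there, with $K$ independent of $d$ and $J$. Fix $J$ so large that $\ell\,\omega(7\sqrt{(K+1)\e})<\theta$.

Since $\partial_j\phi=+\infty$ at $q_j=0$, the minimizer has $q_j>0$ for all $j$. Hence $\partial_jG=\partial_j\phi$, that is,
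\begin{equation}\label{contact}
\Delta_j=\frac12\Big(\frac{\bar\alpha-\alpha}{\alpha'q_j}\Big)^{1/2}.
\end{equation}
As $\Delta_j$ is bounded, $q_j$ is bounded away from $0$ uniformly in $d$. The second order condition $0\ge\partial_j^2G\ge\partial_j^2\phi$ then shows that $\partial_j^2G$ is bounded uniformly in $d$. By Lemma \ref{HJ}, for large $d$,
\[
\partial_\alpha G>-\e\sum_j\Psi(\Delta_j)-\theta .
\]
On the other hand, by (\ref{contact}) and the definition of $\Gamma$,
\[
-\partial_\alpha\phi=\frac\e{\alpha'}\sum_j\Big(\frac1{8\Delta_j}+\Gamma(\alpha')\Big)\ge\e\sum_j\Psi(\Delta_j).
\]
So $\partial_\alpha\mathcal H>0$ at the minimizer, which forces $\alpha=0$. By (\ref{gl}), the minimum is then at least $c\ln(1+\ell/v)$. Evaluating $\mathcal H$ at $(\alpha_0,0)$ gives
\[
G(\alpha_0,0)\ge c\ln(1+\ell/v)-\ell\,\Gamma(\alpha')-\theta\alpha_0
\]
for large $d$. Since $\theta$ is arbitrary, (a) follows.

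\medskip

(b) Let $q_0=-2\alpha_0\Psi'(\Delta_0)>0$. By Lemma \ref{convex}, the function $\alpha_0\Psi(\Delta)+q_0\Delta/2$ is minimal at $\Delta_0$. Call its minimum $M_0$. Let $u$ be uniform on $[0,d^{-1/2}]^J$, and consider the segment
\[
t\mapsto\big(t\alpha_0,\ (1-t)q_0+u\big),\qquad0\le t\le1 .
\]
On it $G\le G(0,q_0+1)$, so Lemma \ref{HJ} applies with $K$ independent of $d$ and $J$. For each $t$, the average of $|\partial_j^2G|=-\partial_j^2G$ over $u_j$ is at most $d^{1/2}\sup\partial_jG=O(d^{1/2})$. Along the segment,
\[
\frac{dG}{dt}=\alpha_0\partial_\alpha G-\frac{q_0\e}2\sum_j\Delta_j
\le-\ell M_0+\alpha_0\Big|\partial_\alpha G+\e\sum_j\Psi(\Delta_j)\Big| .
\]
Integrate in $t$, average over $u$, and use the concavity of $\omega$. Since $G(\alpha_0,0)\le G(\alpha_0,u)$, we obtain
\[
\limsup_{d\to\infty}G(\alpha_0,0)\le G(0,q_0)-\ell M_0+\alpha_0\ell\,\omega\big(7\sqrt{(K+1)\e}\big).
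\]
Let $J\to\infty$. We conclude by Lemma \ref{gauss} and the inequality $\frac12\sqrt{q_0}-\frac12q_0\Delta_0\le1/(8\Delta_0)$. \qed

\section{Infinite length, proof of Theorem \ref{moments}}

In the present units, Theorem \ref{moments} follows from Propositions \ref{upper} and \ref{lower} below and the continuity of $\Gamma$. For its last assertion, take $\alpha'\in(\alpha,\alpha_m^*)$, so that $\Gamma(\alpha')=0$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $\alpha'>\alpha$. For all large $d$,
\[
\sup_t\,e^{-\delta d\,\Gamma(\alpha')t}\,Q[W_t^m]<\infty .
\]
\end{proposition}

By monotonicity in $t$, it is enough to consider integer times $n$. By (\ref{sb}), $Q[W_n^m]=\tQ[W_n^\delta]$. We follow the relative position $X=B-\gamma$. Let $K_i(x,dy)$ be the $P$-expectation of the factor of $\zeta$ from the time block $[i-1,i]$, on the event $X_i\in dy$, given $X_{i-1}=x$. Under $\tQ$ these kernels are i.i.d., and $W_n=K_1\cdots K_n\mathbf 1(0)$. Their mean is
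\begin{equation}\label{Kbar}
\bar K(x,dy)=\mathbf E_x\Big[\exp\Big\{\alpha d\lambda^2\int_0^1|U(0)\cap U(X_s)|\,ds\Big\};\ X_1\in dy\Big],
\end{equation}
where $X$ is now a Brownian motion with generator $d^{-1}\nabla^2$.

Choose $r\ge1$ such that
\begin{equation}\label{r}
y^{-4}-4y^{-6}\ge2\alpha\lambda^2e^{-y^2/8}\qquad\mbox{for }y\ge r .
\end{equation}
Call a block \emph{near} if $\min|X_s|\le r$ on it, and \emph{far} otherwise. Accordingly, split $K_i=N_i+F_i$ and $\bar K=\bar N+\bar F$. Put
\[
f(x)=e^{-d|x|^2/32},\qquad\varpi=N(0,16I/d),\qquad\mathcal R_\ell=\varpi K_1\cdots K_\ell f .
\]
The measure $\varpi$ has density $(d/32\pi)^{d/2}f$.

\begin{lemma}\label{three}
Let $d\ge8$, and let $c$ be as in Proposition \ref{window}(a) with $\alpha_0=\alpha$.
\begin{description}
\item[(a)] $\bar N(x,dy)\le e^{C_1d}f(x)\varpi(dy)$, with $C_1$ independent of $d$.
\item[(b)] $\bar F^k\mathbf 1\le e^{d/2}$ and $\bar F^kf\le e^{d/2}(1+k/4)^{-d/4}$ for all $k\ge0$.
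\item[(c)] For each integer $\ell\ge1$, and all large $d$ depending on $\ell$,
\[
\tQ[\mathcal R_\ell^\delta]\le\Big(e^4(1+\ell/32)^{-c}\,e^{\ell\Gamma(\alpha')}\Big)^{\delta d}.
\]
\end{description}
\end{lemma}

\pf (a) The exponential in (\ref{Kbar}) is at most $e^{\alpha d\lambda^2}$. Write $X_s=(1-s)x+sy+b_s$, where $b$ is the bridge, and let $S=\sup_s|b_s|$. On a near block, $|x|$ and $|y|$ are at most $r+S+|x-y|$. So the indicator of a near block is at most
\[
f(x)f(y)\exp\Big\{\frac{3d}{16}\big(r^2+S^2+|x-y|^2\big)\Big\}.
\]
The transition density is $(d/4\pi)^{d/2}e^{-d|x-y|^2/4}$, which absorbs the term in $|x-y|^2$. Finally, $dS^2$ is at most twice the sum of $d$ independent squared suprema of standard real bridges. Each supremum has tail at most $2e^{-2y^2}$, so $\mathbf E[e^{3dS^2/16}]\le C^d$.

(b) Let $\varphi(x)=e^{d/|x|^2}$. For $d\ge8$,
\[
\frac{\nabla^2\varphi}{d\,\varphi}=-\frac{2d-8}{|x|^4}+\frac{4d}{|x|^6}\le-d\big(|x|^{-4}-4|x|^{-6}\big).
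\]
By (\ref{lens}) and (\ref{r}), the process $\varphi(X_t)\exp\{2\alpha d\lambda^2\int_0^t|U(0)\cap U(X_s)|ds\}$ is a supermartingale until $|X|$ reaches $r$. Outside that ball $1\le\varphi\le e^d$. Hence the square of the Feynman--Kac weight of $k$ far blocks has mean at most $e^d$. Both claims follow from the Schwarz inequality, since $\mathbf E_x[f(X_k)^2]\le(1+k/4)^{-d/2}$.

(c) Take $v=32$ in (\ref{G0}), and use (\ref{sb}) with $\gamma$ distributed as $P_*$. The substitution $y=\gamma_\ell+\sqrt{v/d}\,\xi$ gives
\[
e^{-\delta dG(\alpha,0)}=m^{d/2}\,\tQ\big[Z(\gamma_\ell+\sqrt{v/d}\,\xi)^\delta\big],
\]
where $\xi$ is an independent standard Gaussian vector. In the relative coordinate, this $Z$ has initial law $N(-\gamma_0,32I/d)$ and terminal weight $\exp\{-d|X_\ell-\sqrt{v/d}\,\xi|^2/64\}$. Using $|a+b|^2\le2|a|^2+2|b|^2$ at both ends, we get
\[
Z(\gamma_\ell+\sqrt{v/d}\,\xi)\ge2^{-d/2}\exp\{-d|\gamma_0|^2/32-|\xi|^2\}\,\mathcal R_\ell .
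\]
The pair $(\gamma_0,\xi)$ is independent of $\mathcal R_\ell$, and $d|\gamma_0|^2/32+|\xi|^2$ has mean $2d$. By Jensen's inequality, $\tQ[\mathcal R_\ell^\delta]\le e^{\delta d(3-G(\alpha,0))}$. Now apply Proposition \ref{window}(a). \qed

\noindent Proof of Proposition \ref{upper}: Fix an integer $T$, to be chosen below. The first block is always near. Set $i_1=1$. Given $i_k$, let $j_k$ be the last near block in $[i_k,i_k+T]$. Let $i_{k+1}$ be the first near block after $i_k+T$. The construction stops at some $k=M$, when no such block remains in $[1,n]$. Put $\ell_k=j_k-i_k$, and let $t_k$ be the number of consecutive far blocks following $j_k$. Then
\[
0\le\ell_k\le T,\qquad\ell_k+t_k\ge T\quad\mbox{for }k<M,
\]
and $t_M$ is determined by the other variables. Leaving the blocks between $i_k$ and $j_k$ unconstrained, we find
\[
W_n\le\sum\ \Big(\prod_{k=1}^MN_{i_k}K_{i_k+1}\cdots K_{j_k-1}N_{j_k}F_{j_k+1}\cdots F_{j_k+t_k}\Big)\mathbf 1(0).
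\]
The sum runs over $M$ and the $\ell_k,t_k$. There is only one factor $N$ when $\ell_k=0$.

The map $x\mapsto x^\delta$ is subadditive and concave. So we may take the power $\delta$ term by term, and then replace every $N_i$ and $F_i$ by its mean. By Lemma \ref{three}(a), each term then splits into a product. The factors are independent copies of $\mathcal R_{\ell_k-1}$ for $\ell_k\ge2$, the numbers $\varpi\bar F^{t_k}f$ for $k<M$, and the number $\varpi\bar F^{t_M}\mathbf 1$. There is also at most $e^{2C_1d}$ for each $k$.

Now use Lemma \ref{three}(b) and (c), together with $\sum_k\ell_k\le n$ and $\Gamma(\alpha')\ge0$. There is a constant $C_2$, independent of $T$, $d$ and $n$, such that for $d\ge d_0(T)$,
\[
e^{-\delta d\,\Gamma(\alpha')n}\,\tQ[W_n^\delta]\le(T+1)C_2^{\delta d}\sum_{M\ge1}\Sigma^{M-1},
\]
where
\[
\Sigma=\sum_{\ell=0}^T\ \sum_{t\ge T-\ell}\Big(C_2(1+\ell)^{-c}(1+t)^{-1/4}\Big)^{\delta d}.
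\]
In this sum $(1+\ell)(1+t)\ge1+T$, and $c<1/4$. Choose $T$ with $C_2(1+T)^{-c}<1$. Every bracket is then smaller than $1$, so $\Sigma\to0$ as $d\to\infty$ by dominated convergence. In particular $\Sigma<1$ for large $d$. \qed

\subsection{The lower bound}

\begin{proposition}\label{lower}
$\liminf_{d\to\infty}\Lambda_m/d\ge\delta\,\Gamma(\alpha)$.
\end{proposition}

\pf Take $v=1/2$. Let $\varphi(x)=(d/\pi)^{d/2}e^{-d|x|^2}$, which is the transition density of $B$ over time $1/2$. Divide $[0,n(\ell+1)]$ into $n$ periods of length $\ell+1$. In each period, average $W_{n(\ell+1)}$ over the medium in the first and last half unit of time. By Jensen's inequality this can only decrease the $m$-th moment. The result is $\int h(y)dy$, where
\[
h(y)=\prod_{i=1}^nZ_i(y_{i-1},y_i),\qquad y_0=0,
\]
and $y_i$ is the position at time $i(\ell+1)$. The $Z_i$ are independent, and $Z_i(y,y')$ has the law of $\varphi(0)Z(y'-y)$, in the notation of (\ref{G0}).

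For $i<n$, the variable $y_i$ enters $h$ only through a factor
\[
\varphi(x-y_i)\varphi(x'-y_i)\le2^{d/2}\varphi(0)\int\varphi(x-y)\varphi(x'-y)\,dy .
\]
The variable $y_n$ enters through a single factor $\varphi(x-y_n)\le\varphi(0)$. Hence $\sup h\le(2^{d/2}\varphi(0))^n\int h$, and so
\[
\Big(\int h\Big)^m\ge(2^{d/2}\varphi(0))^{-n\delta}\int h^m .
\]
Taking expectations and using (\ref{G0}), we obtain
\[
Q[W_{n(\ell+1)}^m]\ge\big(2^{-d}e^{-\delta dG(\alpha,0)}\big)^n .
\]
Let $n\to\infty$, and then $d\to\infty$ with the help of Proposition \ref{window}(b). Finally let $\ell\to\infty$ and optimize over $\Delta_0$. \qed

\section{The localized phase}

In this section $\beta$ is real and nonzero, unless stated otherwise. Growth of the moments of order above one does not by itself imply $\gap>0$. We need moments of order below one, and we reach them by concentration under $\tQ$.

\subsection{Concentration under the size-biased law}

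Take $v=1/2$ and $Y=P_*[\zeta_\ell]$. With $\gamma$ distributed as $P_*$, put
\[
L(\theta)=\ln Q[Y^{1+\theta}]=\ln\tQ[Y^\theta].
\]

\begin{lemma}\label{herbst}
There is a constant $C_3$, depending only on $\beta$ and on an upper bound for $\alpha$, such that
\[
L(\theta)+L(-\theta)\le C_3\theta^2d\ell\qquad\mbox{for }0<\theta\le1/4 .
\]
\end{lemma}

\pf View $Y$ as a function of two independent objects: the Gaussian path $\gamma$, and the Poisson medium seen from $\gamma$. We use the logarithmic Sobolev inequalities of Gross \cite{Gr75} and Wu \cite{Wu00}. After tensorization, they state that
\[
\Ent(e^F)\le\tQ\Big[e^F\Big(\tfrac12|\nabla F|^2+\int\Upsilon(\mathsf D_{s,z}F)\,\mathfrak n(ds,dz)\Big)\Big].
\]
Here $\nabla$ is the Cameron--Martin gradient in $\gamma$, $\mathsf D_{s,z}F$ is the change in $F$ when a point is added, $\mathfrak n$ is the intensity, and $\Upsilon(x)=xe^x-e^x+1$. We take $F=\theta\ln Y$ with $|\theta|\le1/4$. Let $\mu$ be the Gibbs measure $Y^{-1}\zeta_\ell\,dP_*$.

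Adding a point changes $\ln Y$ by $\ln(1+\lambda\mu(\chi))$, where $\chi$ is the indicator that the path sees this point. So the Poisson term is at most $C\theta^2d\ell$.

Now shift $\gamma$, and the medium with it, by a Cameron--Martin path $h$. This multiplies $Y$ by $\mu[\exp\{-\hat h(B)-\|h\|^2/2\}]$, where $\hat h$ is the Wiener integral of $h$. The derivative of $\ln Y$ in the direction $h$ is therefore $-\mu[\hat h]$. The entropy inequality gives $\mu[\hat h]\le H(\mu|P_*)+\|h\|^2/2$, with $H$ the relative entropy. Hence
\[
\tfrac12|\nabla\ln Y|^2\le H(\mu|P_*)=\mu\big[\ln(\zeta_\ell/Y)\big]\le\ln\frac{P_*[\zeta_\ell^2]}{Y^2}.
\]
By Jensen's inequality, the mean of the right side under the law proportional to $Y^\theta\tQ$ is at most
\[
\ln\frac{Q\big[Y^{\theta-1}P_*[\zeta_\ell^2]\big]}{Q[Y^{1+\theta}]}\le Cd\ell .
\]
To bound the numerator, use the Schwarz inequality, $Y^{2\theta-2}\le P_*[\zeta_\ell^{2\theta-2}]$ and (\ref{zmom}). To bound the denominator, use $Q[\ln Y]\ge\alpha d\ell(\beta-\lambda)$.

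We have shown that
\[
\frac d{d\theta}\frac{L(\theta)}\theta=\frac{\Ent(Y^\theta)}{\theta^2\,\tQ[Y^\theta]}\le Cd\ell .
\]
Integrating from $-\theta$ to $\theta$ proves the lemma. \qed

\subsection{Lower bound on the gap}\label{secgap}

\begin{proposition}\label{gaplow}
Let $\alpha_1^*<\alpha\le2\alpha_1^*$. Then $\liminf_{d\to\infty}\gap/d\ge c(\alpha-\alpha_1^*)^2$, where $c>0$ depends only on $\beta$.
\end{proposition}

\pf Let $\Delta_0$ maximize $\Delta\Psi_1(\Delta)$, and put
\[
\Gamma_0=\alpha\Psi_1(\Delta_0)-\frac1{8\Delta_0}=(\alpha-\alpha_1^*)\Psi_1(\Delta_0).
\]
Fix $\theta\in(0,1/4]$ and take $m=1+\theta$. At $q=0$, Minkowski's inequality in $\xi$ gives $\E[Z^m]\le Q[Y^m]$, that is, $L(\theta)\ge-\theta dG(\alpha,0)$. Combine this with Proposition \ref{window}(b), the bound $\Psi_m\ge\Psi_1$, and Lemma \ref{herbst}. We get
\begin{equation}\label{neg}
\limsup_{d\to\infty}L(-\theta)/d\le-\ell(\theta\Gamma_0-C_3\theta^2)+C,
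\end{equation}
with $C$ independent of $\ell$.

We now build a statistic which is large under $\tQ$ and has mean one under $Q$. For $0\le i<n$, let $Y_i(y)$ be the normalized partition function on $[i\ell,(i+1)\ell]$, for paths with initial law $N(y,I/2d)$. Let $\pi(y)$ be the density of a random walk $y=(y_0,\dots,y_{n-1})$, started from $y_{-1}=0$, with steps of law $N(0,(\ell+1)I/d)$. Set
\[
\mathcal M=\int\pi(y)\prod_iY_i(y_i)\,dy .
\]
Then $Q[\mathcal M]=1$. By Jensen's inequality and (\ref{sb}),
\begin{equation}\label{test}
Q[\ln W_{n\ell}]\le\ln Q[W_{n\ell}\mathcal M^{-\theta/2}]+\tfrac\theta2\ln Q[\mathcal M]=\ln\tQ[\mathcal M^{-\theta/2}].
\end{equation}

Under $\tQ$, let $y_i=\gamma_{i\ell}-\xi_i$, where the $\xi_i$ are independent with law $N(0,I/2d)$. Let $k(y)$ be the density of $y$ given $\gamma$. Then $\mathcal M$ is the conditional mean of $\frac\pi k(y)\prod_iY_i(y_i)$ given $(\gamma,\eta)$. The $Y_i(y_i)$ are i.i.d., each with the size-biased law of $Y$. By the Jensen and Schwarz inequalities,
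\[
\ln\tQ[\mathcal M^{-\theta/2}]\le\tfrac n2L(-\theta)+\tfrac12\ln\tQ\big[(k/\pi)^\theta\big].
\]
To bound the last term, note that
\[
\frac k\pi(y)\le(2\ell+2)^{nd/2}\exp\Big\{\frac d{2(\ell+1)}\sum_i|y_i-y_{i-1}|^2\Big\}.
\]
The increments of $y$ form a centered Gaussian vector whose covariance has norm at most $(\ell+2)/d$. Therefore $\tQ[(k/\pi)^\theta]\le(4\ell+4)^{nd/2}$. Letting $n\to\infty$ in (\ref{test}) gives
\[
-\ell\,\gap\le\tfrac12L(-\theta)+\tfrac d4\ln(4\ell+4).
\]
Now let $d\to\infty$ using (\ref{neg}), and then $\ell\to\infty$. This yields $\liminf_d\gap/d\ge\frac12(\theta\Gamma_0-C_3\theta^2)$. It remains to take $\theta=\min\{1/4,\Gamma_0/2C_3\}$. \qed

\subsection{Proof of Theorems \ref{curve} and \ref{order}}

We return to the original units.

\medskip

\noindent Proof of Theorem \ref{curve}: If $\rho<\kappa_1(\beta)$, then $\rho<\kappa_m(\beta)$ for some $m>1$. By Theorem \ref{moments} and (\ref{Lm}), $\gap=0$ for large $d$. If $\rho>\kappa_1(\beta)$, then $\gap>0$ for large $d$, by Proposition \ref{gaplow} and monotonicity in $\nu$. This proves the first claim.

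Since $\nu_c(d)\le\nu_c(\beta,d)$ for all $\beta<0$, letting $\beta\to-\infty$ gives $\limsup_d\nu_c(d)/d^2\le\kappa_1(-\infty)$.

Conversely, let $\rho<\kappa_1(-\infty)$. For some $m>1$ and all large $d$, the hard obstacle martingale with intensity $\nu$ is bounded in $L^m$. The same then holds at every smaller intensity. Given $\beta<0$, keep each point of $\eta$ independently with probability $|\lambda|$, and treat the kept points as hard obstacles. The conditional mean of the resulting martingale, given $\eta$, is $W_t$ at parameter $\beta$. So $W_t$ is bounded in $L^m$ for all $\beta<0$ at once, and $\nu\le\nu_c(d)$. \qed

\noindent Proof of Theorem \ref{order}(a): The lower bound is Proposition \ref{gaplow}. For the upper bound, let $\tau\in(1/4,\kappa/\rho)$, and define $\beta'$ by $\lambda(\beta')=\tau\lambda(\beta)$. Since $\psi_1(\tau u)\le\tau\psi_1(u)$, we have $\kappa_1(\beta')\ge\kappa/\tau>\rho$. For large $d$, the gap therefore vanishes between $0$ and $\beta'$. By the convexity of $\nu\lambda-\gap$,
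\[
\gap(\beta,\nu)\le\nu\big(e^\beta-e^{\beta'}-(\beta-\beta')e^{\beta'}\big)\le C\nu(1-\tau)^2 .
\]
Let $d\to\infty$, and then $\tau\to\kappa/\rho$. \qed

Part (b) follows from Theorem \ref{curve}, part (a), monotonicity in $\nu$, and the next lemma. The lemma holds in every dimension. Its first step is the comparison argument of Junk \cite{Ju20}.

\begin{lemma}
There is $c(\beta)>0$, independent of $d$ and $\nu$, such that
\[
\liminf_{t\to\infty}Q\mu_t^{\otimes2}(R_t)\ge c(\beta)\,\gap/\nu .
\]
If $\gap=0$, then $Q\mu_t^{\otimes2}(R_t)\to0$.
\end{lemma}

\pf Let $a\ge1$. After a change of time, the model with intensity $a\nu$ and length $t$ becomes the model with intensity $\nu$, length $at$, and a Brownian motion of variance $1/a$. Adding an independent Brownian motion of variance $1-1/a$ averages $W$ over deterministic shifts of the medium. Each shift preserves $Q$, so by Jensen's inequality the averaging can only increase $Q[\ln W]$. Hence
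\begin{equation}\label{star}
\gap(\beta,a\nu)\ge a\,\gap(\beta,\nu).
\end{equation}
By Theorem \ref{former}(c), the three quantities
\[
|\partial_\beta\gap_t|,\qquad\nu\,\partial_\nu\gap_t,\qquad\nu\,Q\mu_t^{\otimes2}(R_t)
\]
are comparable. The constants depend only on $\beta\ne0$, locally uniformly. Suppose $\beta>0$; the other case is symmetric. For some $c_1=c_1(\beta)>0$, the map $h\mapsto\gap_t(\beta+h,\nu e^{-c_1h})$ is non-decreasing for small $h\ge0$. Letting $t\to\infty$ and using (\ref{star}), we obtain
\[
\gap(\beta+h,\nu)\ge e^{c_1h}\,\gap(\beta,\nu).
\]
So the right derivative of $\gap$ in $\beta$ is at least $c_1\gap$. Since $\nu\lambda-\gap_t$ is convex, every limit point of $\partial_\beta\gap_t$ lies between the right and left derivatives of $\gap$. This proves the first claim. If $\gap(\beta,\nu)=0$, then $\gap$ vanishes on $[0,\beta]$, so its left derivative is zero. This proves the second. \qed

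{\footnotesize
\begin{thebibliography}{99}
\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborov\'a: Optimal errors and phase transitions in high-dimensional generalized linear models. Proc. Natl. Acad. Sci. USA 116 (2019).
\bibitem{BK26} G. Ben Arous, P. Kivimae: Wandering exponents and the free energy of the high-dimensional elastic polymer. arXiv:2605.05631.
\bibitem{BT10} Q. Berger, F. L. Toninelli: On the critical point of the random walk pinning model in dimension $d=3$. Electron. J. Probab. 15 (2010).
\bibitem{Bi04} M. Birkner: A condition for weak disorder for directed polymers in random environment. Electron. Comm. Probab. 9 (2004).
\bibitem{BS10} M. Birkner, R. Sun: Annealed vs quenched critical points for a random walk pinning model. Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010).
\bibitem{CC18} F. Comets, C. Cosco: Brownian polymers in Poissonian environment: a survey. arXiv:1805.10899.
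\bibitem{CY05} F. Comets, N. Yoshida: Brownian directed polymers in random environment. Comm. Math. Phys. 254 (2005).
\bibitem{CY13} F. Comets, N. Yoshida: Localization transition for polymers in Poissonian medium. Comm. Math. Phys. 323 (2013). arXiv:1206.1231.
\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin, F. L. Toninelli: Fractional moment bounds and disorder relevance for pinning models. Comm. Math. Phys. 287 (2009).
\bibitem{DS88} B. Derrida, H. Spohn: Polymers on disordered trees, spin glasses, and traveling waves. J. Stat. Phys. 51 (1988).
\bibitem{DM24} T. Dominguez, J.-C. Mourrat: Statistical mechanics of mean-field disordered systems: a Hamilton--Jacobi approach. arXiv:2311.08976.
\bibitem{Gr75} L. Gross: Logarithmic Sobolev inequalities. Amer. J. Math. 97 (1975).
\bibitem{Ju20} S. Junk: Comparison of partition functions in a space-time random environment. J. Stat. Phys. 181 (2020). arXiv:1811.03684.
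\bibitem{Ju22} S. Junk: Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. Preprint (2022).
\bibitem{JL24} S. Junk, H. Lacoin: Strong disorder and very strong disorder are equivalent for directed polymers. Preprint (2024).
\bibitem{KP76} J.-P. Kahane, J. Peyri\`ere: Sur certaines martingales de Benoit Mandelbrot. Adv. Math. 22 (1976).
\bibitem{La25} H. Lacoin: The localization transition for the directed polymer in a random environment is smooth. Preprint (2025).
\bibitem{MP91} M. M\'ezard, G. Parisi: Replica field theory for random manifolds. J. Physique I 1 (1991).
\bibitem{Mo21} J.-C. Mourrat: Nonconvex interactions in mean-field spin glass models. Probab. Math. Phys. 2 (2021).
\bibitem{PZ10} G. Parisi, F. Zamponi: Mean-field theory of hard sphere glasses and jamming. Rev. Mod. Phys. 82 (2010).
\bibitem{Ta07} M. Talagrand: Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. J. Stat. Phys. 126 (2007).
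\bibitem{Wu00} L. Wu: A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. Probab. Theory Related Fields 118 (2000).
\bibitem{NC26} The near-critical behavior for directed polymers in dimensions $d\ge3$. arXiv:2612.34815.
\end{thebibliography}
}

\end{document}
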